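# Equivalence of the causal and Mandelstam–Leibbrandt prescriptions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The causal prescription of Pimentel and Suzuki is known to coincide with the Mandelstam–Leibbrandt prescription on a simple pole. We show that they differ on every multiple pole. Both belong to a one-parameter family, which contains every extension of this simple pole compatible with partial fractions. In dimensionally regularized QCD the parameter cancels to all orders from every Green function in the light-cone gauge, and from every gauge-invariant one in general axial gauges.

---

The light-cone gauge, like the other axial gauges $n\cdot A=0$, avoids Faddeev–Popov ghosts at the price of a spurious pole at $n\cdot k=0$ in the gluon propagator [1]. We take $n=(n_0,\vec n)$ with $n_0>0$ and $\vec n\neq0$, and write

$$n^*=(n_0,-\vec n),\qquad x=n\cdot k,\qquad y=n^*\cdot k .$$

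The remaining $d-2$ components of $k$ are denoted by $z$. In the light-cone gauge $x=k^+$, $y=k^-$ and $k^2=2xy-z^2$.

The principal value leads to unphysical divergences in this gauge [2]. It has been replaced by the Mandelstam–Leibbrandt (ML) prescription [3, 4],

$$\frac1x\;\to\;\frac{y}{xy+i\epsilon},\tag{1}$$

which follows from canonical quantization [5], permits renormalization [6], and has been extended to $n^2\ne0$ [7].

Pimentel and Suzuki (PS) proposed a causal principal value [8] and a causal prescription [9, 10]. For a pole of order $m$ the latter reads

$$\frac1{x^m}\;\to\;\frac{\theta(k^0)}{(x+i\epsilon)^m}+\frac{\theta(-k^0)}{(x-i\epsilon)^m}.\tag{2}$$

Pimentel and Tomazelli found that (1) and (2) give the same Wilson loop at second order [10]. Park [11] showed that the prescription of Ref. [8] is one half of (1), and that (2) with $m=1$ equals (1). Later Bufalo, Pimentel and Soto [12] recovered both (1) and (2) by the Epstein–Glaser method, from different choices of the variable that separates positive and negative frequencies. They also stressed that the definition of the higher powers is a separate question.

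Park's identity concerns a single simple pole. Feynman diagrams contain products of poles, and self-energy insertions make them multiple, so the identity does not decide whether the two perturbation theories agree. To decide this, consider

$$P_m^\alpha(k)=\frac{\theta(y+\alpha x)}{(x+i0)^m}+\frac{\theta(-y-\alpha x)}{(x-i0)^m}.\tag{3}$$

The ML prescription is $\alpha=0$. Since $x+y=2n_0k^0$, the PS prescription is $\alpha=1$. We will see that (3) is a polynomial in $\alpha$, so $\alpha$ may also be complex. In this note we prove three statements, which to our knowledge are new.

**(A)** *For any product of spurious denominators, in any number of momenta, a prescription with $\alpha\ne0$ agrees with ML if and only if all the poles are simple.*

**(B)** *Every prescription that agrees with ML on the simple pole and respects partial fractions is (3), for a unique complex $\alpha$.*

**(C)** *To all orders of dimensionally regularized QCD, every Green function in the light-cone gauge is independent of $\alpha$. For $n^2\neq0$ the same holds for every gauge-invariant expectation value.*

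We begin by defining the products. Let $k_1,\dots,k_L$ be the independent momenta of a diagram, both loop and external, and put $x=(x_1,\dots,x_L)$ and $y=(y_1,\dots,y_L)$. A line momentum $\ell=\sum c_ik_i$ defines a nonzero linear form $\ell(x)=\sum c_ix_i$. We have to give a meaning to

$$F(x)=\frac{p(x)}{\ell_1(x)\cdots\ell_s(x)},$$

where $p$ is a polynomial and the forms may repeat.

The walls $\ell_j(y)=0$ cut $y$-space into open cones $C$, in each of which the signs $\sigma_j={\rm sgn}\,\ell_j(y)$ are constant. In such a cone

$$\prod_j\frac1{\ell_j(x)+i\sigma_j\epsilon_j}=\prod_j(-i\sigma_j)\int_{t_j>0}d^st\;e^{\,i\xi(x)-\sum\epsilon_jt_j},\qquad \xi=\sum_j\sigma_jt_j\ell_j .\tag{4}$$

Fix $v_C\in C$. Then $\xi(v_C)=\sum t_j|\ell_j(v_C)|$, so $|\xi|$ is bounded below by a positive multiple of $\sum t_j$. After integration over $x$ against a test function, the integrand therefore decreases rapidly in $t$, uniformly in the $\epsilon_j$. By dominated convergence the limit $\epsilon_j\to0$ exists and does not depend on how it is taken. In particular, $\epsilon_j=\epsilon/|\ell_j(y)|$ gives (1), while $\epsilon_j=\epsilon|\ell_j(v_C)|$ shows that the limit is

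$$T_0(F)=\sum_C\chi_C(y)\,F(x+i0\,v_C),\tag{5}$$

where $\chi_C$ is the characteristic function of $C$.

Thus $T_0(F)$ depends only on the rational function $F$. It is linear, commutes with multiplication by polynomials in $x$ and with linear changes of the $k_i$, and factorizes over independent momenta. For real $\alpha$ the same argument gives

$$T_\alpha(F)(x,y)=T_0(F)(x,y+\alpha x)=e^{\alpha N}T_0(F),\qquad N=\sum_ix_i\frac{\partial}{\partial y_i}.\tag{6}$$

The last equality holds because the exponential series terminates. To see this, put

$$\Delta_m(x)=\frac1{(x+i0)^m}-\frac1{(x-i0)^m}=\frac{2\pi i(-1)^m}{(m-1)!}\,\delta^{(m-1)}(x),$$

so that $x\Delta_m=\Delta_{m-1}$, with $\Delta_0=0$. For one momentum $NP^0_m=\delta(y)\Delta_{m-1}(x)$, and hence

$$P_m^\alpha=P_m^0+\sum_{r=1}^{m-1}\frac{\alpha^r}{r!}\,\delta^{(r-1)}(y)\,\Delta_{m-r}(x).\tag{7}$$

A general $F$ is a sum of terms whose denominators are products of powers of linearly independent forms. Indeed, if the distinct forms in a denominator obey a linear relation, solve it for the form $\ell_i$ of lowest index and insert $1=\sum_{j>i}c_j\ell_j/\ell_i$. This preserves the degree of the denominator and raises its list of exponents lexicographically, so the process stops. Equation (7) applies to each factor of each resulting term. Therefore (6) is a polynomial in $\alpha$, and it defines $T_\alpha$ for complex $\alpha$ as well.

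Statement (A) is now proved as follows. The derivative in $N$ acts on the $\chi_C$ in (5) and produces the jumps across the walls. For a given wall $\ell$, choose coordinates $x=(x_1,x')$ with $x_1=\ell(x)$, and expand

$$F=\sum_{j\ge1}\frac{F_j(x')}{x_1^j}+F_{\rm reg},$$

where $F_{\rm reg}$ has no pole along $x_1=0$. Let $v=(0,v')$ lie on no other wall, and represent the two adjacent cones by $(\pm\kappa,v')$ with $\kappa$ small. No denominator of $F_{\rm reg}$ vanishes at $v$, so its two boundary values coincide. The jump is thus $\sum_j\Delta_j(x_1)F_j(x'+i0v')$. The operator $N$ multiplies it by $x_1\delta(y_1)$, and we obtain

$$N\,T_0(F)=\sum_{{\rm walls}\ \ell}W_\ell(F),\qquad W_\ell(F)=\delta(y_1)\sum_{j\ge2}\Delta_{j-1}(x_1)\,T_0(F_j).\tag{8}$$

Since $W_\ell$ is defined by the jump, it does not depend on the coordinates chosen. Partial fraction reductions and jump formulas of this kind are familiar from the theory of hyperplane arrangements [13].

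If all poles of $F$ are simple, (8) vanishes and $T_\alpha(F)=T_0(F)$. Conversely, suppose this equality holds for some $\alpha\ne0$. We have $e^{\alpha N}-1=\alpha(1+\alpha N/2+\cdots)N$, and the bracket is invertible because $N$ acts nilpotently. Hence $NT_0(F)=0$. Near a point $v$ as above only one wall contributes to (8), and the $\Delta_j$ are linearly independent. So $F_j=0$ for all $j\geq2$, which proves (A).

The simplest instance of the difference is

$$P_2^\alpha-P_2^0=-2\pi i\alpha\,\delta(x)\delta(y).\tag{9}$$

The argument of Ref. [11] rests on $x\delta(x)=0$, and it stops at the double pole because $x\delta'(x)\ne0$. The contact term survives integration. In the four-dimensional light-cone gauge,

$$\int d^4k\,\frac{P_2^\alpha(k)-P_2^0(k)}{(k^2-\mu^2+i0)^2}=-2\pi i\alpha\int\frac{d^2z}{(z^2+\mu^2)^2}=-\frac{2\pi^2i\alpha}{\mu^2}.$$

We turn to (B). By a prescription that respects partial fractions we mean any sequence of distributions $P_m(k)$ such that $P_0=1$, $xP_m=P_{m-1}$ and, for all $a,b\ge1$,

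$$P_a(k)P_b(k')=\sum_{j=0}^{a-1}\binom{b+j-1}{j}P_{a-j}(k)P_{b+j}(k'')+\sum_{j=0}^{b-1}\binom{a+j-1}{j}P_{b-j}(k')P_{a+j}(k''),\tag{10}$$

where $k''=k+k'$. This is the usual decomposition of $x^{-a}x'^{-b}$. Each product in it involves two independent momenta and is therefore well defined. We assume no symmetry, scaling or regularity, and $P_m$ may depend on $z$. The properties of $T_\alpha$ show that (3) satisfies these conditions. We must show that there are no other solutions with $P_1=P_1^0$.

The general solution of $xP_m=P_{m-1}$ is

$$P_m=\frac1{(x-i0)^m}+\rho\,\Delta_m(x),\qquad \rho=\sum_{j\ge0}x^j\rho_j(y,z).$$

Here $\rho$ is a formal power series whose coefficients are distributions, and only its first $m$ terms contribute to $P_m$. The condition on $P_1$ is $\rho_0=\theta(y)$.

For a moment replace $\rho(k),\rho(k'),\rho(k'')$ by numbers $r,r',r''$. The difference of the two sides of (10) has degree at most one in each number and has no $rr'r''$ term. It vanishes at the six points of $\{0,1\}^3$ other than $(1,1,0)$ and $(0,0,1)$, because there (10) is a boundary value of an identity between rational functions. The coefficient of $rr'$ is $\Delta_a(x)\Delta_b(x')$. These facts fix the difference to be

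$$\Delta_a(x)\Delta_b(x')\,\big[rr'+r''-r''(r+r')\big].$$

This is an equality of the coefficients of each monomial in $r,r',r''$, so we may restore the series, truncated at any order above $a+b$. With $S=2\rho-1=\sum x^jS_j$, the conditions (10) for all $a,b$ become one identity of formal series in $x$ and $x'$:

$$S(k)S(k')+1=S(k'')\,[S(k)+S(k')],\qquad S_0={\rm sgn}\,y .\tag{11}$$

The $S_j$ with $j\ge1$ are supported at $y=0$. Indeed, suppose $S_1,\dots,S_{j-1}$ vanish for $y>0$. In the region $y,y'>0$, the terms of degree $j$ in (11) reduce to $2x''^jS_j(y'',z'')=0$. The same argument applies to $y<0$. Consequently each coefficient of the series

$$\varphi(x,t,z)=\frac t{2i}\int dy\,e^{ity}S$$

is, locally in $z$, a polynomial in $t$. Moreover $\varphi=1$ when $x=0$ or $t=0$. Taking the Fourier transform of (11) in $y,y'$ and multiplying by $tt'(t-t')$, we find

$$\begin{aligned}(t-t')\,\varphi(x,t,z)\,\varphi(x',t',z')={}&t\,\varphi(x'',t',z'')\,\varphi(x,t-t',z)\\&-t'\,\varphi(x'',t,z'')\,\varphi(x',t'-t,z').\end{aligned}\tag{12}$$

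Equations (11) and (12) are forms of Baxter's identity and of the scalar associative Yang–Baxter equation [14]. As our unknowns are distributions, we solve (12) directly.

Write $\varphi=1+t\,c(x,z)+t^2e(x,z)+\cdots$. Set $x'=0$ in (12) and differentiate with respect to $t'$ at $t'=0$. This gives

$$\varphi(x,t,z'')=\big[1+t\,c(x,z'')-t\,\partial_t\big]\,\varphi(x,t,z),\tag{13}$$

where $z$ and $z''$ are independent. The coefficient of $t^2$ is

$$e(x,z)+e(x,z'')=c(x,z)\,c(x,z'').$$

Differentiation with respect to $z_i$ and $z_i''$ yields $\partial_ic(x,z)\,\partial_ic(x,z'')=0$. The tensor square of a nonzero distribution is nonzero. Applying this to the lowest order in $x$ at which $\partial_ic$ could fail to vanish, we conclude that $c=c(x)$.

The right side of (13) is now independent of $z''$, so $\varphi$ does not depend on its last argument. Then (13) reads $\partial_t\varphi=c\varphi$, and $\varphi=e^{tc(x)}$. Substitution into (12) gives

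$$t-t'=t\,e^{t'\eta}-t'e^{t\eta},\qquad \eta=c(x+x')-c(x)-c(x').$$

The coefficient of $tt'^2$ shows that $\eta^2=0$, and hence $\eta=0$. So $c(x)=-i\alpha x$ for a complex constant $\alpha$, and $S$ is the Taylor series of ${\rm sgn}(y+\alpha x)$. By (9), $\alpha$ is unique. This proves (B). Since every $F$ reduces to independent denominators, such a prescription assigns the value $T_\alpha(F)$ to every product.

We come to (C). Consider $SU(N_c)$ gauge theory with quarks in $d>2$ dimensions. The gluon propagator is

$$D(k)=\frac{-i}{k^2+i0}\,EE^T,\qquad E_\mu{}^\nu=\delta_\mu^\nu-\frac{k_\mu n^\nu}{n\cdot k},\qquad n^\mu D_{\mu\nu}=0 .\tag{14}$$

Let $\mathcal O$ be a functional of the fields with smooth momentum-space kernels, polynomial at each order in the coupling. Examples are smeared products of elementary or composite fields, and Wilson loops. We treat the whole of $\mathcal O$ as one vertex, so that $\langle\mathcal O\rangle$ is the sum of the connected vacuum diagrams containing this vertex once. Tadpole subdiagrams have zero colour factor and are omitted as usual. All remaining diagrams are one-particle irreducible (1PI).

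Each integrand is a sum of terms $fF$, where $f$ contains the numerators, the kernels and the Feynman denominators. We define $\langle\mathcal O\rangle_\alpha$ by integrating $f\,T_\alpha(F)$. Passing to a common denominator shows that this does not depend on how the integrand is split. By iterating (8), every such integral reduces to finitely many ML integrals, in which some momenta may be purely transverse.

We use the standard rules of dimensional regularization [1, 15]. The Feynman denominators are treated as multipliers, and the integral is linear. Subintegrals may be performed first, and they are invariant under reroutings and Lorentz transformations of their loop momenta. The limit $\epsilon\to0$ in (1) or (2) is taken in the distributional sense before integration. We make no claim about calculations that keep $\epsilon$ finite to the end, such as Ref. [16].

We will derive (C) from the exact equation

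$$\frac{d}{d\alpha}\langle\mathcal O\rangle_\alpha=-i\pi\int\frac{d^d\ell}{(2\pi)^d}\,\delta(n\cdot\ell)\,\delta(n^*\!\cdot\ell)\;h_\alpha(\ell)\sum_a\big\langle\delta^a_\ell\,\delta^a_{-\ell}\,\mathcal O\big\rangle_\alpha .\tag{15}$$

Here $\delta^a_\ell$ is the infinitesimal gauge transformation whose parameter is a plane wave of momentum $\ell$ and colour $a$. The function $h_\alpha$ is $n\cdot H\cdot n$ evaluated with $T_\alpha$ at purely transverse $\ell$, where

$$H(\ell)=\sum_{m\ge0}\Big(\frac{-i}{\ell^2+i0}\Big)^{m+1}\Pi(\ell)^m ,\tag{16}$$

and $\delta^{ab}\Pi^{\mu\nu}$ is the sum of the amputated 1PI gluon self-energy diagrams.

For the proof we need the background-field Ward identities [17], at the level of integrands and before any prescription is applied. We write $\simeq$ for equality up to reroutings of the loop momenta in the separate terms. Let $\Gamma[B]$ be the sum of the 1PI loop diagrams whose external legs are contracted with unconstrained fields $B$. Let $\Gamma_{\mathcal O}[B]$ be the sum of all such 1PI diagrams containing $\mathcal O$ once, including $\mathcal O[B]$ itself. Under a gauge transformation of $B$ with parameter $\omega$,

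$$\delta_\omega\Gamma\simeq0,\qquad \delta_\omega\Gamma_{\mathcal O}\simeq\Gamma_{\delta_\omega\mathcal O}.\tag{17}$$

To verify this, let $R$ be the part of $\delta_\omega$ linear in the fields, and let $M$ be the kernel of the free action. Varying $B$ in a vertex $V$ gives the vertex $\delta_\omega V$, minus the terms in which $R$ acts on one internal leg. Summed over the vertices, the latter terms replace each line in turn by $-(RD+DR^T)$.

By gauge invariance of the action, the variations $\delta_\omega V$ of the interaction vertices add up to the quadratic vertex $-i(MR+R^TM)$. In a 1PI loop diagram both legs of this vertex are internal. Closed on itself it has zero colour trace. Otherwise it is an insertion on a line, and it replaces that line by

$$-iD(MR+R^TM)D=ERD+DR^TE^T=RD+DR^T .$$

We have used $-iDM=E$, and then $n\cdot D=0$ together with the fact that $R$ does not act on Lorentz indices. For a quark line the same holds with $E=1$. The two replacements cancel, and only $\delta_\omega\mathcal O$ remains. This proves (17).

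Let $K^{\mu\nu}(\ell)$ be the colour trace of the gluon two-point kernel of $\Gamma_{\mathcal O}$ at momenta $\ell$ and $-\ell$. Take the first identity in (17) to first order in $B$. Apply the second one twice and set $B=0$; the term with one derivative of $\Gamma_{\mathcal O}$ drops out because $f^{aab}=0$. The results are

$$\ell_\mu\Pi^{\mu\nu}\simeq0,\qquad \Pi^{\mu\nu}\ell_\nu\simeq0,\qquad \ell_\mu\ell_\nu K^{\mu\nu}\simeq\sum_a\Gamma_{\delta^a_\ell\delta^a_{-\ell}\mathcal O}[0].\tag{18}$$

Now differentiate a diagram of $\langle\mathcal O\rangle_\alpha$ with respect to $\alpha$. By (6) and (8) we obtain one term $f\,e^{\alpha N}W_\ell(F)$ for each maximal set of gluon lines carrying the same momentum $\pm\ell$. Such lines are in series. If there are $m+1$ of them, they join $m+1$ 1PI pieces in a ring. One piece contains $\mathcal O$, and the others are self-energies. Summing over all diagrams and all such sets, we must therefore apply $e^{\alpha N}W_\ell$ to

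$$\frac12\sum_{m\ge0}K^{\mu\nu}\big[D(\Pi D)^m\big]_{\mu\nu}\;\simeq\;\frac12\,K^{\mu\nu}\big[EHE^T\big]_{\mu\nu}.\tag{19}$$

The factor $\frac12$ accounts for the two orientations of the ring. The second form follows from $E^T\Pi E\simeq\Pi$, which is a consequence of (18). The reroutings involved leave $\ell$ unchanged, so they commute with $e^{\alpha N}W_\ell$.

Every line inside $\Pi$ or $K$ carries a loop momentum of that piece. Their integrands thus have no pole along $n\cdot\ell=0$. Single diagrams have poles of arbitrarily high order there, but the only multiple pole on the right of (19) is the term

$$\frac{(n\cdot H\cdot n)\;\ell_\mu\ell_\nu K^{\mu\nu}}{2\,(n\cdot\ell)^2}.$$

According to (8), $e^{\alpha N}W_\ell$ annihilates the other terms. In this term it replaces $(n\cdot\ell)^{-2}$ by $-2\pi i\,\delta(n\cdot\ell)\delta(n^*\!\cdot\ell)$ and applies $T_\alpha$ to the remaining momenta. The loop momenta of $H$ and $K$ are independent, so their integrals factorize. The last identity in (18) then gives (15).

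If $\mathcal O$ is gauge invariant, the right side of (15) vanishes for every $n$. This is the second half of (C).

For the first half let $n^2=0$. We show that $h_\alpha=0$. The term $m=0$ of (16) contributes $-in^2/\ell^2=0$. For $m\ge1$ the integrand of $n\cdot\Pi^m\cdot n$ is a Lorentz scalar built from $n$, $\ell$ and the loop momenta $q$. It is homogeneous of degree two in $n$, because (14) has degree zero.

Apply the boost $q^\pm\to\lambda^{\pm1}q^\pm$, with $\lambda>0$, to all these loop momenta. This boost rescales $n$ and fixes the purely transverse vector $\ell$, so the integrand is multiplied by $\lambda^2$. The map $T_0$ commutes with the boost, since the regions $C$ in (5) are cones. Each factor $N$ in (6) supplies a further $\lambda^2$. Hence the coefficient of $\alpha^r$ in $h_\alpha$ equals $\lambda^{2+2r}$ times itself, and it vanishes. At each order in the coupling $h_\alpha$ is a polynomial in $\alpha$, so $h_\alpha=0$. This completes the proof of (C).

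The restriction to gauge-invariant quantities for $n^2\ne0$ cannot be removed. In that case (14) contains $n^2k_\mu k_\nu/(n\cdot k)^2$, and by (9) the free propagator already depends on $\alpha$. Equation (15) describes this dependence to all orders, in terms of residual gauge transformations that depend only on the transverse coordinates.

In conclusion, the PS and ML prescriptions are different rules for multiple poles, and they give different values to individual Feynman integrals. Nevertheless they give the same light-cone gauge Green functions to all orders, and so does every prescription that shares their simple pole and respects partial fractions.
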